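\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}

\begin{document}

\begin{center}{\Large\bf THE NUMBER OF SU(2) INVARIANTS NEEDED\\[1mm]
TO CHARACTERIZE A SYMMETRIC QUBIT STATE}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
A density matrix on the symmetric subspace of $N$ qubits has $n=N(N+2)$ real Fano parameters. We determine, up to a logarithmic term, the least number $\mu_N$ of continuous SU(2) invariants that distinguish all inequivalent states:
$\frac74 n-O(\log n)\le\mu_N\le\lfloor\frac74 n\rfloor+3$.
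The multiaxial enumeration has about $n^2/8$ invariants, and the general theory of separating invariants places $\mu_N$ between $n-3$ and $2n-5$. For spin 1 we show that $\mu_2=5$ and give five explicit invariants that are complete for all pure and mixed states.
\end{abstract}

\noindent{\bf Keywords:} SU(2) invariants, symmetric state, complete set of invariants, orbit space, embedding dimension.

\section{Introduction}

States related by local unitary operations have the same entanglement, so one wants a short list of invariants that decides when two states are related. For symmetric states of $N\ge3$ qubits, local unitary equivalence is equivalence under a single collective SU(2) rotation \cite{CLW}. We call a set of SU(2) invariants \emph{complete} if any two states on which they all agree are related by such a rotation. We ask how small a complete set can be.

Polynomial invariants of multiqubit states were studied by Linden et al.\ \cite{Linden} and Grassl et al.\ \cite{Grassl}, and Makhlin \cite{Makhlin} found a complete set for two qubits. For spin $j=N/2$, Sirsi and Adiga \cite{SA} used the multiaxial representation \cite{RR} to list $\binom{j(2j+1)}{2}+2j\sim N^4/8$ invariants. Geometric classifications by axes and constellations were developed further in \cite{AS,SB}.

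The best general bound we know comes from separating invariants. If the orbit space has dimension $d$, then $2d+1$ suitably generic invariants are complete \cite{Dufresne,DG}. Here $d=n-3$, where $n=N(N+2)$. Thus $2n-5$ invariants suffice, while at least $n-3$ continuous ones are needed by invariance of domain. Neither bound has the right leading coefficient.

\begin{theorem}\label{main}
Let $\mu_N$ be the least size of a complete set of continuous real invariants for density matrices on the symmetric subspace of $N$ qubits. There is an absolute constant $C$ such that, for all $N\ge2$,
\[
\tfrac74\,n-C\log n\ \le\ \mu_N\ \le\ \left\lfloor\tfrac74\,n\right\rfloor+3,\qquad n=N(N+2).
\]
The upper bound is attained by continuous semialgebraic invariants. Moreover $\mu_2=5$.
\end{theorem}

The upper bound is smaller than $2n-5$ for every $N\ge5$. It is an existence statement, and we do not claim that the invariants can be taken polynomial. The lower bound applies in particular to polynomial invariants, such as expectation values in several copies of the state.

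The number $\mu_N$ is the least dimension of a Euclidean space in which the orbit space embeds. Embedding obstructions were applied to quantum tomography by Heinosaari et al.\ \cite{HMW}. Our upper bound uses Weber's embedding theorem \cite{Weber} and the Adams vanishing line \cite{Adams}. The use of Adams filtration to construct equivariant maps goes back to Stolz \cite{Stolz}; see also \cite{Crabb}. Our lower bound extends the method of Astey \cite{Astey} and Davis \cite{Davis} for projective spaces to quotients by the Klein four-group.

Section 2 fixes the notation. Section 3 proves both bounds, for general representations of the rotation group. Section 4 treats spin 1 explicitly and shows what the multiaxial invariants miss.

\section{Symmetric subspace and its orbit space}

In terms of the Fano tensor parameters, a spin-$j$ state is
\[
\rho=\frac1{N+1}\Big(I+\sum_{k=1}^{N}\sum_{q=-k}^{k}t^k_q\,\tau_q^{k\dagger}\Big),\qquad (t^k_q)^*=(-1)^qt^k_{-q}.
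\]
The tensor $t^k$ lies in the real irreducible representation $\cH_k$ of $G=SO(3)$, of dimension $2k+1$. So the states form a compact invariant neighborhood of $0$ in $V_N=\cH_1\oplus\dots\oplus\cH_N$.

For any real orthogonal representation $V$ of $G$, let $\mu(V)$ be the least number of continuous invariants that separate the orbits in the closed unit ball. The radius is immaterial, and the state space lies between two balls. Hence $\mu_N=\mu(V_N)$.

Let $D\subset G$ consist of the identity and the half-turns about the three coordinate axes. Its three nontrivial characters $\chi_1,\chi_2,\chi_3$ are conjugate under $G$, so they occur in $V$ with a common multiplicity $a$. Put $w=\dim V^D$ and $n=\dim V=w+3a$. The trace of a half-turn is $w-a$. On $\cH_k$ this trace is $(-1)^k$, so
\begin{equation}\label{wa}
w=\lfloor n/4\rfloor,\qquad a=\lceil n/4\rceil\qquad\text{for }V=V_N .
\end{equation}
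A rotation of order $q$ fixes a subspace of $\cH_k$ of dimension $2\lfloor k/q\rfloor+1$. This is largest for $q=2$, and therefore
\begin{equation}\label{fix}
\dim V^g\le w+a\qquad(g\ne1).
\end{equation}

\section{Enumeration of the invariants}

\begin{theorem}\label{general}
Let $V$ be a real orthogonal representation of $SO(3)$ with $a\ge2$.
\begin{enumerate}
\item[(i)] $\mu(V)\le\max(w+6a+1,\ 2w+5a+3)$, and semialgebraic invariants attain this bound.
\item[(ii)] If $V$ contains $\cH_2$, then $\mu(V)\ge w+6\ell$ for every power of two $\ell\le a-2$, and
\[
\mu(V)\ge w+6a-864\lceil\log_2a\rceil-984 .
\]
\end{enumerate}
\end{theorem}

By (\ref{wa}), for $V_N$ the maximum in (i) is $2w+5a+3=\lfloor7n/4\rfloor+3$, and $w+6a\ge7n/4$. This gives the inequalities of Theorem \ref{main}. For example, $456\le\mu_{16}\le507$, whereas the general bounds are $285$ and $571$ and the multiaxial list has $9196$ entries. We have not optimized the constants in (ii).

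Below, $H^*$ has coefficients in $\F_2$ unless stated otherwise, and $H_c^*$ is cohomology with compact supports.

\subsection{Upper bound}

Put $m=\max(w+6a+1,\,2w+5a+3)$. Let $K\cong O(2)$ be the subgroup of $G$ preserving the $z$-axis. For $L=G$ or $K$ and a representation $Y$ of $L$, set
\[
U_L(Y)=\{(x,y)\in Y^2: y\notin Lx\},\qquad \Gamma_L=(L\times L)\rtimes\Z/2,
\]
where $\Z/2$ exchanges $x$ and $y$. No element outside $L\times L$ fixes a point of $U_L(Y)$. So the sign character defines a real line bundle $\lambda$ on $U_L(Y)/\Gamma_L$. A nowhere zero section of $m\lambda$ gives a map from pairs of distinct orbits to $S^{m-1}$ that is odd under exchange.

The set $U_L(Y)$ has a compact semialgebraic equivariant deformation retract $U_L^c(Y)$. Indeed, let $F=\sum_I(I(x)-I(y))^2$, summed over generators of the polynomial invariants. The proper rational function $|x|^2+|y|^2+1/F$ has finitely many critical values, and we take a large sublevel set.

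For a pair $(B,B')$ of finite homotopy type carrying $\lambda$, let $h^i_m(B,B')$ be the $i$th stable cohomotopy group of the Thom spectrum $(B,B')^{-m\lambda}$, localized at $2$. The stable Euler class of $m\lambda$ is a power $\gamma^m$ of that of $\lambda$, and defines an element of $h^0_m(B)$. We use the following standard results.
\begin{enumerate}
\item[(A)] If $H^d(B,B')=0$ for all $d\ge m+i$, then $h_m^i(B,B')=0$, by the Atiyah--Hirzebruch spectral sequence.
\item[(B)] A rank $m$ vector bundle over a finite complex of dimension less than $2(m-1)$ has a nowhere zero section if its unlocalized stable Euler class vanishes \cite[Part II]{CJ}.
\item[(C)] For a bundle with closed manifold fiber and compact Lie structure group over a finite pair, pullback in twisted stable cohomotopy is injective after inverting the Euler characteristic of the fiber \cite{BG,CJ}.
\item[(D)] If a finite $2$-group acts on a finite-dimensional equivariant CW pair whose cohomology vanishes above degree $d$, then the cohomology of the quotient pair also vanishes above degree $d$ (Smith theory, \cite[Ch.~III]{Bredon}).
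\item[(E)] A compact polyhedron of dimension $d$ embeds piecewise linearly in $\R^m$ if $2m\ge3d+3$ and its space of ordered pairs of distinct points has an odd map to $S^{m-1}$ \cite{Weber}.
\end{enumerate}

We first show that $\gamma^m$ vanishes for the group $K$. Write $\Gamma=\Gamma_K$. Let $\zeta$ be the half-turn about the $z$-axis and $V=V_-\oplus V_+$ its eigenspace decomposition. Then
\[
\dim V_+=w+a,\qquad V_-=\C_{q_1}\oplus\dots\oplus\C_{q_a},\qquad q_i\text{ odd}.
\]
On $\C_q$ the rotation by $\theta$ about the $z$-axis acts by $e^{iq\theta}$, and a fixed horizontal half-turn acts by complex conjugation. Put $W_-=\bigoplus_i\C_{2q_i}$ and $W=W_-\oplus V_+$. Squaring each coordinate of $V_-$ gives a $K$-equivariant map $\phi:V\to W$, $\phi(x_-,x_+)=(x_-^2,x_+)$. Define
\[
U=U_K(V),\qquad \widetilde U=U_K(W),\qquad U'=(\phi\times\phi)^{-1}\widetilde U\subset U .
\]
A superscript $\circ$ denotes the open subset on which $(x_-,y_-)\ne(0,0)$.

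\begin{lemma}\label{cd}
The quotients of $U^\circ$, $\widetilde U^\circ$ and $U'^\circ$ by $\Gamma$ have no cohomology in degrees $\ge w+6a$.
\end{lemma}

\begin{proof}
By (D) it suffices to treat the quotients by $K^2=K\times K$. After rescaling $(x_-,y_-)$, each of the three sets is equivariantly homotopy equivalent to $\Omega\setminus Z$, where
\[
\Omega=S\times V_+^2,\qquad Z=\{\psi(y_-)=g\psi(x_-)\text{ and }y_+=gx_+\text{ for some }g\in K\}.
\]
Here $S$ is the unit sphere of $V_-^2$ or $W_-^2$. The map $\psi$ is the identity in the first two cases and squaring in the third. Since $\Omega/K^2\simeq S/K^2$ has no cohomology in degrees $\ge4a$, it is enough to prove
\begin{equation}\label{local}
H^d\big(\Omega/K^2,(\Omega\setminus Z)/K^2\big)=0\qquad(d>w+6a-3).
\end{equation}

\emph{Fibers.} Let $p=(x_-,y_-)\in S$ lie in the image of $Z$. Then $x_-$ and $y_-$ have the same nonempty set of nonzero coordinates. Let $q$ be the greatest common divisor of the corresponding $q_i$, and let $C_q$ be the cyclic group of rotations of order $q$ about the $z$-axis. The stabilizer of $p$ in $K^2$ is finite, with normal subgroup $C_q^2$ of odd order and a $2$-group as quotient.

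The fiber $Z_p\subset V_+^2$ is the union of the graphs of the elements of a coset of the stabilizer of $\psi(x_-)$. As $\zeta$ acts trivially on $V_+$, the action of that stabilizer on $V_+$ is generated by $C_q$ and at most one horizontal half-turn $r$. Hence $Z_p/C_q^2$ is either one copy of $P=V_+/C_q$, or two copies glued along the fixed set $P^r$.

The map $V_+^r\to P^r$ is a homeomorphism. It is onto because $ru=c^2u$ with $c\in C_q$ implies $r(cu)=cu$, and every element of $C_q$ is a square. It is injective because $u,cu\in V_+^r$ imply $c^2u=u$, hence $cu=u$. It is also proper. Now $\dim V_+^r=w$, and $H_c^*(P)=H_c^*(V_+)^{C_q}$ is concentrated in degree $w+a$. By the Mayer--Vietoris sequence,
\begin{equation}\label{fiber}
H_c^i(Z_p/C_q^2)=0\qquad(i<w).
\end{equation}

\emph{Charts.} Take a small semialgebraic slice $\Sigma\subset S$ at such a point $p$. It is a ball of dimension $4a-3$, invariant under the stabilizer $Q$ of $p$. Put $Q_0=C_q^2$. Let $Z'$ be the part of $Z$ over any closed invariant semialgebraic subset of $\Sigma$. The fibers of $Z'/Q_0\to\Sigma/Q_0$ are empty or of the form in (\ref{fiber}), with $q$ replaced by a divisor. The Leray spectral sequence with compact supports therefore gives $H^i_c(Z')^{Q_0}=H_c^i(Z'/Q_0)=0$ for $i<w$.

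Apply Alexander duality in the manifold $\Sigma\times V_+^2$, which has dimension $2w+6a-3$. It shows that the $Q_0$-invariant part of $H^d(\Sigma\times V_+^2,(\Sigma\times V_+^2)\setminus Z')$ is zero for $d>w+6a-3$. Since $|Q_0|$ is odd, this is the cohomology of the quotient pair by $Q_0$. By (D), the same vanishing holds for the quotient by $Q$.

Finally, cover the compact image of $Z$ in $S/K^2$ by finitely many charts $\Sigma/Q$. Let $Z^{(l)}$ be the part of $Z$ lying over none of the first $l$ charts. By excision, the pair $((\Omega\setminus Z^{(l)})/K^2,(\Omega\setminus Z^{(l-1)})/K^2)$ has the cohomology of one of the pairs just treated. The exact sequences of triples give (\ref{local}).
\end{proof}

The points with $x_-=y_-=0$ are not covered by this dimension argument. For them we use the following consequence of Adams' vanishing theorem.

\begin{lemma}\label{adams}
Let $T_0\to\dots\to T_s$ be maps of finite spectra, each zero on $H^i$ for all $i\ge0$, and suppose $\dim T_0\le2s-2$. Let $f:T_s\to S^0_{(2)}$ have zero Hurewicz image in $H^0(T_s;\Z_{(2)})$. Then the composite $T_0\to S^0_{(2)}$ is null.
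\end{lemma}

\begin{proof}
The map $f$ lifts to the fiber $E_0$ of $S^0_{(2)}\to H\Z_{(2)}$. The module $H^*(E_0)$ starts in degree $1$ and is free over the exterior algebra on $Sq^1$. Adams' theorem \cite[Theorem 2.1]{Adams} implies that such a module has $\mathrm{Ext}^{s,t}=0$ over the Steenrod algebra for $t-s<2s-1$. So in a minimal Adams tower $E_0\leftarrow E_1\leftarrow\cdots$, the stage $E_s$ is $(2s-2)$-connected. The obstructions to lifting one stage are mod $2$ cohomology classes of nonnegative degree, and each of the given maps kills them. The composite thus lifts to $T_0\to E_s$, which is null for dimensional reasons.
\end{proof}

\begin{proposition}\label{Kcase}
The class $\gamma^m$ vanishes in $h_m^0(U/\Gamma)$.
\end{proposition}

\begin{proof}
For $0\le i\le a$, let $Y_i$ be obtained from $V_-$ by doubling the first $i$ weights. Consider the compact pair
\[
P_i=\big(U_K^c(V_+)\times(Y_i^2\cup\{\infty\},\infty)\big)/\Gamma .
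\]
Its cohomology is $H_c^*((U_K^c(V_+)\times Y_i^2)/\Gamma)$. Squaring one coordinate at a time in both $x$ and $y$ gives maps $P_0\to P_1\to\dots\to P_a$. We claim that
\begin{equation}\label{zero}
H^d(P_{i+1})\to H^d(P_i)\ \text{ is zero for }d>2w+4a+2i+2 .
\end{equation}

Let $Y'$ be $Y_i$ without its $(i+1)$st coordinate. A nontrivial stabilizer in $V_+\oplus Y'$ contains $\zeta$, a rotation of odd prime order, or a horizontal half-turn. The fixed space of $\zeta$ has dimension $w+a+2i$. Those of the odd rotations have dimension at most $w+a$ by (\ref{fix}), and only finitely many occur. Those of the half-turns have dimension $w+a-1$ and form a one-parameter family.

Hence the part of $P_{i+1}$ over the non-free locus of $U_K^c(V_+)\times Y'^2$ has dimension at most $(w+a+2i)+(n-2)+4=2w+4a+2i+2$. In higher degrees, every class comes from a compactly supported class over the free locus. There the map is a fiberwise proper map of degree $4$ between real vector bundles of rank $4$. It sends the mod $2$ Thom class to zero, which proves (\ref{zero}).

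By Lemma \ref{cd} and (A), $\gamma^{m-1}$ vanishes on $\widetilde U^\circ/\Gamma$. So on $\widetilde U/\Gamma$ it is the image of a class
\[
o\in h^0_{m-1}(\widetilde U/\Gamma,\widetilde U^\circ/\Gamma)\cong h^0_{m-1}(P_a).
\]
The isomorphism is excision to the open set $U_K(V_+)\times W_-^2$. In the same way $h_m^0(U'/\Gamma,U'^\circ/\Gamma)\cong h^0_m(P_0)$. Thus $\gamma^m$ on $U'/\Gamma$ is the image of the pullback of $\gamma o$ to $P_0$.

Put $s=\lfloor(a-1)/2\rfloor$, so that $m-1>2w+4a+2s+2$. By (\ref{zero}) for $i=s$, the Hurewicz image of $o$ on $P_s$ is zero mod $2$. It is therefore divisible by $2$ in twisted $\Z_{(2)}$-cohomology. The Hurewicz image of $\gamma$ is the Euler class of a line bundle and is killed by $2$. Hence $\gamma o$ has zero Hurewicz image on $P_s$.

Now apply Lemma \ref{adams} to $T_i=P_i^{-m\lambda}$, $0\le i\le s$. The hypothesis on cohomology is (\ref{zero}). Since generic $\Gamma$-orbits in $V^2$ have dimension $2$,
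\[
\dim T_0\le2n-2-m\le a-5\le2s-2 .
\]
So $\gamma o$ pulls back to zero on $P_0$, and $\gamma^m=0$ on $U'/\Gamma$.

The open sets $U'$ and $U^\circ$ cover $U$ and meet in $U'^\circ$. By Lemma \ref{cd} and (A), both $h_m^0(U^\circ/\Gamma)$ and $h_m^{-1}(U'^\circ/\Gamma)$ vanish. The Mayer--Vietoris sequence finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}(i)]
Put $B=U_G^c(V)/\Gamma_G$ and $B'=U_G^c(V)/\Gamma_K$, with projection $\pi:B'\to B$. Since $U_G(V)\subset U$, Proposition \ref{Kcase} gives $\pi^*\gamma^m=0$.

By (\ref{fix}), the non-free locus of $G$ in $V$ has dimension at most $w+a+2$. So the non-free locus of $\Gamma_G$ in $U_G^c(V)$ has dimension at most $n+w+a+2\le m-2$. Let $B_s$ and $B_s'$ be its images in $B$ and $B'$. By (A),
\[
h_m^0(B,B_s)\cong h_m^0(B),\qquad h_m^0(B',B_s')\cong h_m^0(B').
\]
Away from $B_s$, the map $\pi$ is a bundle with fiber $(G/K)^2=\R P^2\times\R P^2$, of Euler characteristic $1$. By excision and (C), $\pi^*$ is injective on the groups relative to any closed polyhedral neighborhood of $B_s$ and its preimage. Passing to the limit over these neighborhoods shows that it is injective on $h_m^0(B,B_s)$. Hence $\gamma^m$ vanishes on $B$ after localization at $2$.

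It also vanishes after inverting $2$, by (C) applied to the double cover that trivializes $\lambda$. So the unlocalized class is zero. As $\dim B\le2n<2(m-1)$, statement (B) gives a nowhere zero section of $m\lambda$ on $B$, and hence on $U_G(V)/\Gamma_G$.

Generators of the polynomial invariants identify the orbit space of the ball with a compact semialgebraic set of dimension at most $n$. Triangulate it semialgebraically. Since $2m\ge3n+3$, statement (E) embeds it piecewise linearly in $\R^m$. The $m$ coordinates of this embedding are the required invariants.
\end{proof}

\subsection{Lower bound}

Let $f$ be a continuous invariant map from the ball of $V=\cH_2\oplus V'$ to $\R^m$ that separates orbits. Identify $\cH_2$ with the traceless symmetric $3\times3$ matrices, and choose a small diagonal $x_0\in\cH_2$ with distinct eigenvalues. For small $u,u'\in L:=\cH_2^D\oplus V'$, the points $x_0+u$ and $x_0+u'$ are equivalent exactly when $u'\in Du$. The space $L$ contains the trivial character $w$ times and each $\chi_i$ exactly $a-1$ times. In particular $m\ge w$, by invariance of domain.

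Choose subspaces $L_0,\dots,L_3$ of $L$, with $L_0$ trivial and $L_i$ a multiple of $\chi_i$. Writing $S(\cdot)$ for the unit sphere, put
\[
M=S(L_3)\times S(L_1\oplus L_2)\times S(L_0\oplus L_1\oplus L_2\oplus L_3).
\]
The group $E=D\times\Z/2$ acts on $M$, with $\Z/2$ acting by its sign character $\chi_0$ on the last factor only. For $(u_1,u_2,v)\in M$ put $u=u_1+u_2$. Every $g\ne1$ in $D$ satisfies $|gu-u|\ge2$, so $u+v/2$ and $u-v/2$ lie in different $D$-orbits. For small $\delta>0$,
\[
f\big(x_0+\delta(u+v/2)\big)-f\big(x_0+\delta(u-v/2)\big)
\]
is therefore a nowhere zero $E$-map $M\to m\chi_0$. So the Euler class of $m\chi_0$ vanishes on $M/E$.

We shall use the following expansion. If $c^p=A^p=0$, $\tau$ is invertible and $T=\tau(\tau-c)$, two applications of the binomial series give
\begin{equation}\label{exp}
\begin{gathered}
(\tau-c)^{-p}(T-A)^{-p}=\sum_{0\le i,h<p}\kappa_{ih}\,A^ic^h\,\tau^{-3p-2i-h},\\
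\kappa_{ih}=\binom{p+i-1}{i}\binom{2p+i+h-1}{h}.
\end{gathered}
\end{equation}

\paragraph{The bound from mod 2 cohomology.}
Let $\ell\le a-2$ be a power of two. Take $\dim L_0=w$ and $\dim L_i=p=\ell+1$ for $i\ge1$. Write $H^*(BE)=\F_2[b,c,\tau]$, where $b,c,\tau$ are the Euler classes of $\chi_1,\chi_3,\chi_0$, and put $A=b(b+c)$. The three spheres have Euler classes $c^p$, $A^p$ and $\tau^w(\tau-c)^p(T-A)^p$. These form a regular sequence, so by the Gysin sequences $\tau^m$ lies in the ideal they generate.

It follows that $\tau^{m-w}$ times the sum (\ref{exp}) has no term with a negative power of $\tau$. But $\kappa_{\ell-1,\ell-1}=\binom{2\ell-1}{\ell-1}\binom{4\ell-1}{\ell-1}$ is odd, and its term contains $\tau^{m-w-6\ell}$. Hence $m\ge w+6\ell$.

\paragraph{The bound for all $a$.}
Away from powers of two, the relevant $\kappa_{ih}$ may all be even. We therefore pass to a theory in which $2\ne0$. Let $\cE$ be Morava $E$-theory of height $3$ over $\overline\F_2$, with formal group law $F$. It is even periodic. The ring $\cE^*(BE)$ is concentrated in even degrees, and
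\[
R:=\cE^0(BE)=\cE^0[[b,c,\tau]]/([2](b),[2](c),[2](\tau))
\]
is a finite free $\cE^0$-module \cite{HKR}. Now $b,c,\tau$ are the Euler classes of the complexified characters, and $b'=F(b,c)$ is that of $\chi_2$.

Take $L_i=\C^p\otimes\chi_i$ for $i\ge1$ and $L_0=\C^{p_0}$, where $2p\le a-1$ and $p_0=\lfloor w/2\rfloor$. The Euler classes of the three spheres are
\[
e_1=c^p,\qquad e_2=(bb')^p,\qquad e_3=\tau^{p_0}\big(F(\tau,b)F(\tau,b')F(\tau,c)\big)^p .
\]
We claim that, with $m'=\lceil m/2\rceil$,
\begin{equation}\label{member}
c\,\tau^{m'}\in(e_1,e_2,e_3)\subset R .
\end{equation}

Let $M_1$ and $M_2$ be the Borel constructions of the first sphere and of the product of the first two. The Gysin sequences give $\cE^1(M_1)\cong\mathrm{Ann}_R(c^p)$ and an exact sequence
\[
0\to R/(e_1,e_2)\to\cE^0(M_2)\to\cE^1(M_1).
\]
The annihilator of $c^p$ is killed by $c$. To see this, write $R=R'[[c]]/(c\,g(c))$, where $R'$ is torsion free and $g(0)=2$. An equation $c^py=cgz$ forces $c^{p-1}\mid z$, so $g\mid y$.

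Since $\tau^{m'}$ vanishes on $M/E$, the third Gysin sequence gives $\tau^{m'}=e_3y$ for some $y\in\cE^0(M_2)$. Then $cy$ lies in $R/(e_1,e_2)$, which proves (\ref{member}).

Next we map $R$ to the ring $\cO$ of full level-$2$ structures on $F$. By Drinfeld's theorem \cite{Drinfeld,Strickland}, $\cO$ is a regular local ring whose maximal ideal $\mathfrak m$ has the regular parameters $b,c,\tau$. Also, $[2](x)$ is a unit times the product of $x-x_\chi$ over the eight Euler classes $x_\chi$. Write $\sim$ for equality up to a unit.

Weierstrass preparation gives $F(\tau,x_\chi)\sim\tau-x_\chi$. The series $xF(x,c)$ has Weierstrass degree $2$. It vanishes at $0$ and $c$, and takes the value $bb'$ at both $b$ and $b'$. Hence $\tau F(\tau,c)=\eta T$ for a unit $\eta$, and $\tau F(\tau,c)-bb'\sim(\tau-b)(\tau-b')$. With $A=bb'/\eta$, and using the linear coefficient of $[2](x)$, we obtain
\begin{equation}\label{two}
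e_2\sim A^p,\qquad e_3\sim\tau^{p_0}(\tau-c)^p(T-A)^p,\qquad 2\sim A\,c\,T(T-A).
\end{equation}
In particular $2$ has $\mathfrak m$-adic order $7$. The initial forms of $A,c,\tau$ are $b(b+c),c,\tau$ up to scalars, and they form a regular sequence.

\begin{lemma}\label{algebra}
Let $s=8\lceil\log_2a\rceil+9$ and $4s\le2^d<8s$. Let $\ell\le a/2$ be a positive multiple of $2^d$, and put $p=\ell+s$. Then
\[
c\,\tau^{6\ell}\notin\big(c^p,\ A^p,\ (\tau-c)^p(T-A)^p\big)\subset\cO .
\]
\end{lemma}

\begin{proof}
Let $\mathrm v$ be the $2$-adic valuation and $\sigma$ the binary digit sum, so that $\mathrm v\binom{x+y}{x}=\sigma(x)+\sigma(y)-\sigma(x+y)$. Suppose $\ell_1,\ell_2$ are positive multiples of $2^d$, and $x,y$ are integers with $0\le y<2^d$ and $0\le x+y<2^d$. Then
\begin{equation}\label{kummer}
\mathrm v\binom{\ell_1+\ell_2+x+y}{\ell_1+x}\ge\mathrm v\binom{\ell_1+\ell_2}{\ell_1},
\end{equation}
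with equality if $x=0$ and strict inequality if $x<0$. For $x\ge0$ the difference is $\mathrm v\binom{x+y}{x}$. For $x<0$ we have $\sigma(\ell_1+x)\ge\sigma(\ell_1)-1+\sigma(2^d+x)$. We also have $\sigma(2^d+x)+\sigma(y)\ge\sigma(x+y)+2$, because adding $2^d+x$ and $y$ produces a carry. These two estimates give the strict inequality.

Put
\[
\nu=\mathrm v\binom{2\ell}{\ell}+\mathrm v\binom{4\ell}{\ell}=\sigma(\ell)+\sigma(3\ell)\le2\log_2a+2,\qquad e=4\nu+1\le s .
\]
Suppose the lemma is false. Then the ideal also contains $c\tau^{6\ell+3s-e}$. The element $\tau$ is a nonzerodivisor in $\overline\cO=\cO/(c^p,A^p)$. So by (\ref{exp}), the element
\[
\sum\kappa_{ih}\,A^ic^{h+1}\tau^{-e-2i'-h'},\qquad i=\ell+i',\quad h=\ell+h',
\]
of $\overline\cO[1/\tau]$ lies in $\overline\cO$. The sum is over $i'\le s-1$ and $h'\le s-2$. Discard the terms with nonnegative exponent of $\tau$ and multiply by $\tau^{e+3s}$. This gives
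\begin{equation}\label{sum}
\sum_{2i'+h'>-e}\kappa_{ih}\,A^ic^{h+1}\tau^{3s-2i'-h'}\ \in\ J:=\big(A^{\ell+\nu+1},\ c^{\ell+\nu+2},\ \tau^{3s+4\nu+1}\big).
\end{equation}
Here we have enlarged the ideal, using $\ell+\nu+2\le p$.

In this range $0<s+i'-1<2s$ and $0<2s+i'+h'-1<4s$. So (\ref{kummer}) applies to the two factors of $\kappa_{ih}$, with $(\ell_1,\ell_2,x,y)$ equal to
\[
(\ell,\ \ell,\ i',\ s-1)\qquad\text{and}\qquad(\ell,\ 3\ell,\ h',\ 2s+i'-1).
\]
Thus $\mathrm v(\kappa_{ih})\ge\nu$. Equality holds at $i'=h'=0$, and it can hold only if $i',h'\ge0$.

The term $(i,h)$ of (\ref{sum}) has order $3\ell+3s+1+7\mathrm v(\kappa_{ih})$. Put $k=3\ell+3s+1+7\nu$. The terms with $\mathrm v(\kappa_{ih})>\nu$ lie in $\mathfrak m^{k+1}$. The terms with $\mathrm v(\kappa_{ih})=\nu$ and $(i',h')\ne(0,0)$ lie in $J$, since $(Ac)^\nu$ divides $2^\nu$. For the remaining term, use (\ref{two}) and $T(T-A)\equiv\tau^4$ modulo $(A,c)$. We conclude that
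\[
A^{\ell+\nu}\,c^{\ell+\nu+1}\,\tau^{3s+4\nu}\in J+\mathfrak m^{k+1}.
\]
The left side has order $k$, so its initial form lies in the initial ideal of $J$. The initial forms of the three generators of $J$ are a regular sequence, so they generate that ideal \cite{VV}. But for a regular sequence $x,y,z$ one has $x^\alpha y^\beta z^\theta\notin(x^{\alpha+1},y^{\beta+1},z^{\theta+1})$. This is a contradiction.
\end{proof}

To finish the proof of Theorem \ref{general}(ii), put $p_*=\lfloor(a-1)/2\rfloor$ and let $\ell$ be the largest multiple of $2^d$ with $\ell+s\le p_*$. Then $\ell>p_*-9s$.

Suppose $\ell>0$ and take $p=\ell+s$. If $m'\le p_0+6\ell$, multiply (\ref{member}) by a power of $\tau$ and cancel $\tau^{p_0}$ in $\overline\cO$. By (\ref{two}), the result contradicts Lemma \ref{algebra}. Hence $m\ge2m'-1\ge w+12\ell$. If $\ell\le0$, the same inequality follows from $m\ge w$. In both cases
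\[
m\ge w+12p_*-108s\ge w+6a-864\lceil\log_2a\rceil-984 .\qquad\square
\]

\section{Invariants of the spin-1 state}

Write $t^1$ as a vector $v\in\R^3$ and $t^2$ as a traceless symmetric matrix $Q$. The quantity $\varepsilon=\det(v,Qv,Q^2v)$ measures the handedness of the state. The six polynomials $|v|^2$, $\mathrm{Tr}\,Q^2$, $\det Q$, $v^TQv$, $v^TQ^2v$ and $\varepsilon$ are known to be complete; see \cite{Shaska}.

\subsection{Multiaxial invariants}

The invariants of \cite{SA} are the scalars $r_k$ and the inner products of pairs of axes. For spin 1 there are five. Time reversal maps states to states and multiplies $t^k$ by $(-1)^k$. It can be realized by reversing every axis, which preserves the whole list. However, it changes the sign of $\varepsilon$.

So for every $N\ge2$, the list fails to distinguish a state with $\varepsilon\ne0$ from its inequivalent time reverse. The spin-1 examples computed in \cite{SA} have coplanar axes and are not affected. The number five is nevertheless correct for spin 1.

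\subsection{A complete set of five invariants}

Let $\lambda_1\le\lambda_2\le\lambda_3$ be the eigenvalues of $Q$, and $\eta_1\le\dots\le\eta_4$ those of
\[
\widehat Q=\begin{pmatrix}0&v^T\\ v&Q\end{pmatrix}.
\]
By Cauchy interlacing, $\eta_1\le\lambda_1\le\eta_2\le\lambda_2\le\eta_3\le\lambda_3\le\eta_4$. Let $g_1,\dots,g_6\ge0$ be the consecutive gaps in this chain. Define
\[
I_l=g_{l+1}-g_1\quad(l=1,2,3,4),\qquad I_5=\mathrm{sgn}(\varepsilon)\,\min_i g_i .
\]

\begin{proposition}
The invariants $I_1,\dots,I_5$ are continuous and complete, and $\mu_2=5$.
\end{proposition}

\begin{proof}
In an oriented eigenframe of $Q$ we have $\varepsilon=v_1v_2v_3\prod_{i<k}(\lambda_k-\lambda_i)$ and
\begin{equation}\label{char}
\frac{\det(x-\widehat Q)}{\det(x-Q)}=x-\sum_i\frac{v_i^2}{x-\lambda_i}.
\end{equation}
It follows that $\prod_i\det(\lambda_i-\widehat Q)=\pm\varepsilon^2$. So $\varepsilon=0$ exactly when some gap vanishes. Hence $I_5$ is continuous and $|I_5|=\min_ig_i$.

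The conditions $\mathrm{Tr}\,Q=\mathrm{Tr}\,\widehat Q=0$ give
\[
-3g_1+g_2-2g_3+2g_4-g_5+3g_6=0 .
\]
The coefficients sum to zero, so $I_1,\dots,I_4$ determine $g_6-g_1$. Together with $|I_5|$ they determine all the gaps, and then both spectra. The residues in (\ref{char}) give the length of the projection of $v$ on each eigenspace of $Q$. This fixes $(v,Q)$ up to $O(3)$.

If $\varepsilon=0$, some eigenvector of $Q$ is orthogonal to $v$. The reflection along it fixes $(v,Q)$, so the $O(3)$-orbit is a single $SO(3)$-orbit. If $\varepsilon\ne0$, there are two $SO(3)$-orbits, and the sign of $I_5$ distinguishes them.

Finally, the orbit space contains a $5$-dimensional ball, so no four continuous invariants are complete.
\end{proof}

\section{Conclusion}

A complete set of continuous SU(2) invariants for symmetric $N$-qubit states needs $\frac74N(N+2)+O(\log N)$ members, and that many suffice. The saving of $n/4$ on the general bound is the number of Fano parameters fixed by three perpendicular half-turns. Theorem \ref{general} also applies to arbitrary $N$-qubit density matrices under collective rotations. There a half-turn has trace $-1$, so the same bounds hold with $n=4^N-1$.

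Two questions remain open. One is to find explicit formulas attaining the upper bound for general $N$, as Section 4 does for spin 1. The other is the least size of a complete set of \emph{polynomial} invariants, which now lies between $\frac74n-O(\log n)$ and $2n-5$.

\end{document}
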